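\documentclass{amsart}
\usepackage{mathrsfs,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{mlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Tor}{\mathcal{T}\!or}

\title[The product formula via the divisor equation]{The product formula for log Gromov--Witten invariants via the divisor equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Lee and Qu which relates the virtual class of log stable maps to $V\times W$ to those of the two factors when $V$ has trivial log structure. The formula is easy where the map to $V$ has a stable source curve, and the divisor equation reduces everything to that case.
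\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The product formula in Gromov--Witten (GW) theory was formulated by Kontsevich and Manin \cite{KM} and proved in all genera by Behrend \cite{B2}. Lee and Qu \cite[Theorem 2.2]{LQ} extended it to log GW theory: if $V$ is smooth and projective with trivial log structure, and $W$ is log smooth and projective, then
\[
 h_*[\sM_{g,n}(V\times W)]^\vir=\Delta^!\big([\sM_{g,n}(V)]^\vir\times[\sM_{g,n}(W)]^\vir\big).
\]
Here $\Delta$ is the diagonal of $\mbar_{g,n}$, and $h$ is the natural map to the fiber product $\sM_{g,n}(V)\times_{\mbar_{g,n}}\sM_{g,n}(W)$. When both log structures are nontrivial the statement has to be changed. Herr \cite{H} does so by developing log Gysin maps, and Ranganathan \cite{R} by blowing up the moduli spaces, using toroidal semistable reduction.

The difficulty is that $h$ is not an isomorphism, since the two projections contract different components of a curve. The proofs in \cite{B2,LQ,H} describe $h$ by means of an Artin stack $\fD$ of curves with two partial stabilizations, and rest on the geometry of the map $\fD\to\fM_{g,n}\times_{\mbar_{g,n}}\fM_{g,n}$. In \cite{LQ} one must then show that irreducibility, degree and a local complete intersection property survive base change to Olsson's stack of log structures, and apply Costello's pushforward theorem \cite{Co}. That theorem needs a further properness hypothesis \cite{HW}.

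The proof given here never examines the locus where $h$ fails to be an isomorphism. Let $\epsilon$ be the difference of the two sides of the formula. We make three observations.
\begin{enumerate}[(I)]
\item Where the map to $V$ has a \emph{stable source curve}, $h$ is an isomorphism and $\epsilon$ vanishes.
\item The class $\epsilon$ satisfies the \emph{divisor equation}.
\item Marking the intersections with enough hyperplane sections of $V$ makes every source curve stable.
\end{enumerate}
Hence a positive multiple of $\epsilon$ is zero. The stack $\fD$, Costello's theorem, log Gysin maps and semistable reduction are not needed, and all pushforwards take place between Deligne--Mumford stacks. Behrend's product formula is not used either; it is reproved as a special case. Besides standard intersection theory, the input is the usual rule for forgetting a marked point, whose proof is included.

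The ingredients have a history. Stabilizing a source curve by marking hyperplane sections is the device of Fulton and Pandharipande \cite{FP}, and de Jong \cite{dJ} uses multisections in a similar way. Cieliebak and Mohnke \cite{CM} define symplectic GW invariants by marking the intersections with a Donaldson divisor and dividing by a factorial. The computation in (II) is modeled on the divisor and isogeny axioms of \cite{KM,BM,B1}. What seems to be new is their use to reduce the product formula to (I).

\section{Preliminaries}

We work over $\mathbb C$, with fine saturated (fs) log structures and rational Chow groups, and assume $2g-2+n>0$. Fiber products are those of underlying stacks unless we say otherwise.

\subsection{Intersection theory}
We use the formalism of \cite{F} on Deligne--Mumford stacks of finite type \cite{V,Kr}.

\subsubsection{Supports}\label{s:support}
A class is \emph{supported} on a closed substack $Z$ if it is pushed forward from $Z$. By excision, this holds if and only if it vanishes on the complement. So if $\alpha$ is supported on $Z$, and $s$ is a section over $Z$ of a line bundle $L$, then $c_1(L)\cap\alpha$ is supported on the zero locus of $s$.

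\subsubsection{Curves}
Let $p\colon C\to B$ and $p'\colon C'\to B$ be families of prestable curves of genus $g$. A \emph{contraction} is a $B$-morphism $\rho\colon C\to C'$ which, on each fiber, collapses some trees of rational components and is an isomorphism elsewhere. It satisfies $R\rho_*\cO_C=\cO_{C'}$, and $\rho^*$ preserves the degree of a line bundle on the fibers. If $L$ has degree $k$ on every fiber of $p$, then
\begin{equation}\label{e:curve}
 p_*(c_1(L)\cap p^*\alpha)=k\alpha,\qquad \rho_*p^*\alpha=p'^*\alpha
\end{equation}
for $\alpha\in A_*(B)$. Both identities are checked over the generic point of an integral substack of $B$.

\subsubsection{Products}
Let $A$ and $B$ be stacks over a smooth stack $S$. For $\alpha\in A_*(A)$ and $\beta\in A_*(B)$ put
\[
 \alpha\cdot_S\beta=\Delta_S^!(\alpha\times\beta)\in A_*(A\times_SB).
\]
In each variable this commutes with proper pushforward, Chern classes and restriction to open substacks. If $A\to S$ factors through a flat projective morphism $p\colon S'\to S$ with $S'$ smooth, then
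\begin{equation}\label{e:base}
 \alpha\cdot_{S'}p^*\beta=\alpha\cdot_S\beta .
\end{equation}
Indeed, the graph $\gamma\colon S'\to S'\times S$ equals $(1\times p)\circ\Delta_{S'}$ and is also a flat base change of $\Delta_S$. So both sides equal $\gamma^!(\alpha\times\beta)$, by \cite[Proposition 6.6 and Theorem 6.2(c)]{F}.

\subsubsection{Virtual pullbacks}\label{s:virtual}
A morphism $u\colon F\to G$ with a perfect obstruction theory $E_u\to\bL_u$ defines a pullback $u^!$, for itself and all its base changes. The target may be an Artin stack. This operation commutes with proper pushforward, flat pullback and Gysin maps. If the obstruction theories of $u$, $w$ and $wu$ form a distinguished triangle $u^*E_w\to E_{wu}\to E_u$ mapping to the triangle of cotangent complexes, then $(wu)^!=u^!w^!$. See \cite[Theorems 4.1, 4.3 and 4.8]{M}.

\subsection{Log Gromov--Witten theory}

\subsubsection{Log stable maps}\label{s:maps}
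Let $X$ be log smooth and projective. Stable log maps to $X$ form a log Deligne--Mumford stack $\sM_{g,n}(X)$, which is proper once the degree and contact orders are fixed \cite{AC,ACMW,C,GS}. If $X$ has trivial log structure, this is the usual stack of stable maps, and it is strict over the stack $\fM_{g,n}$ of prestable curves.

Let $C$ be a log curve and $\rho\colon C\to C'$ a partial stabilization of its underlying marked curve. There is a unique way to make $\rho$ a morphism of log curves, namely to give $C'$ the pushforward log structure; see \cite[Appendix B]{AMW}. Thus a log map $C'\to X$ is the same as a log map $C\to X$ whose underlying map factors through $\rho$. This is how a log morphism $X\to X'$ induces $\sM_{g,n}(X)\to\sM_{g,n}(X')$.

\subsubsection{Obstruction theories}\label{s:obs}
Let $\fB$ be a log stack carrying a log curve, and let $p\colon C\to B$ be the pullback of this curve along a strict map $B\to\fB$. A log map $f\colon C\to X$ has a differential $f^*T_X^\vee\to p^*\bL_{B/\fB}$, where $T_X$ is the log tangent bundle. By the projection formula, the differential amounts to a morphism
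\[
 \phi_f\colon E_X=(Rp_*f^*T_X)^\vee\longrightarrow\bL_{B/\fB}.
\]
By the chain rule, $\phi_f$ is natural in $B\to\fB$, and for a map to a product it is the sum of the morphisms attached to the two factors. Likewise $\phi_{f\rho}=\phi_f$ if $\rho$ is a contraction of log curves defined over $\fB$, because $R\rho_*\cO=\cO$.

Let $\fT=\Tor_{\fM_{g,n}}$ be Olsson's stack of fs log schemes over $\fM_{g,n}$ \cite{O}. It is pure dimensional and log \'etale over $\fM_{g,n}$. For the strict map $w\colon\sM_{g,n}(X)\to\fT$ and the universal $f$, the morphism $\phi_f$ is a perfect obstruction theory, and $[\sM_{g,n}(X)]^\vir=w^![\fT]$ by definition \cite[Section 5]{GS}.

\subsubsection{Forgetting a marked point}
Let $\sM_i(X)\subset\sM_{g,n+i}(X)$ be the open and closed substack where the last $i$ markings have contact order zero. We call these the \emph{extra} markings. Let $\pi\colon\sM_{i+1}(X)\to\sM_i(X)$ forget the last one and stabilize. The following lemma is standard, and its proof follows that of \cite[Axiom IV]{B1}.

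\begin{lemma}\label{l:forget}
The map $\pi$ is the universal curve, and $[\sM_{i+1}(X)]^\vir=\pi^*[\sM_i(X)]^\vir$.
\end{lemma}

\begin{proof}
We may assume $i=0$. Let $\fC\to\fM_{g,n}$ be the universal log curve. Separating a point of $C$ from the nodes and markings gives an $(n+1)$-pointed curve $C^+$ with a contraction $\rho\colon C^+\to C$. The resulting map $e\colon\fC\to\fM_{g,n+1}$ is \'etale \cite[Lemma 7]{B1}. The log structure of a universal curve is defined by the divisor of singular fibers and markings. Hence $e$ is strict, since $C^+$ is singular exactly over this divisor of $\fC$, and $\rho$ is a log morphism.

An ordinary $(n+1)$-pointed stable map factors uniquely as such a $\rho$ followed by an $n$-pointed stable map, and every such composite is stable \cite{BM}. By \S\ref{s:maps} the same holds for log maps with contact order zero at the last marking, since these do not involve the log structure of that marking. Therefore $\sM_1(X)$ is the universal log curve $\fC_\fT\times_\fT\sM_0(X)$, where $\fC_\fT$ is the pullback of $\fC$ to $\fT$.

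As $\fC_\fT\to\fC\to\fM_{g,n+1}$ is log \'etale, $\fC_\fT$ is \'etale over $\Tor_{\fM_{g,n+1}}$ \cite[Theorem 4.6]{O}. So the virtual class of $\sM_1(X)$ can be computed relative to $\fC_\fT$. Its obstruction theory $\phi_{f\rho}=\phi_f$ is pulled back from $\sM_0(X)$, and virtual pullback commutes with the flat pullback along $\fC_\fT\to\fT$.
\end{proof}

Stabilization can be performed in stages. Consequently, the maps between these stacks given by projecting the target, or by forgetting other markings, restrict to contractions on the fibers of $\pi$.

\section{The product formula for virtual classes}

\subsection{Setup}
Let $V$ be smooth and projective with trivial log structure, and let $W$ be log smooth and projective. Let $\cO(1)$ be the \emph{cube} of a very ample line bundle on $V$. The product formula can be checked on open and closed pieces. So we fix the degree $d$ of $\cO(1)$ on our curves, as well as the degree and contact orders of the map to $W$, and omit them from the notation. The stacks $\sM_i(V)$, $\sM_i(W)$ and $\sM_i(V\times W)$ are then proper.

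For $i\geq0$ put $S_i=\mbar_{g,n+i}$, and define $P_i$ by the cartesian square in
\[
\xymatrix{
\sM_i(V\times W)\ar[r]^-h & P_i\ar[r]\ar[d] & \sM_i(V)\times\sM_i(W)\ar[d]\\
 & S_i\ar[r]^-\Delta & S_i\times S_i .
}
\]
Forgetting the last marking gives maps $\pi\colon P_{i+1}\to P_i$ which commute with $h$. Set
\[
 \epsilon_i=h_*[\sM_i(V\times W)]^\vir-[\sM_i(V)]^\vir\cdot_{S_i}[\sM_i(W)]^\vir\ \in A_*(P_i).
\]
Finally, let $U_i\subset\sM_i(V)$ be the open substack where the marked source curve is stable. We suppress pullbacks of line bundles from the notation.

\begin{remark}
In \cite{LQ} the fiber product $P_0$ is formed in fs log stacks. The underlying stack is the same, because $\sM_0(V)\to\fM_{g,n}$ is strict and $\fM_{g,n}\to\mbar_{g,n}$ is saturated: on the charts $\mbar_{g,n+k}$ it is a composite of log curves. This serves only to match the two statements.
\end{remark}

\subsection{The product formula}

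\begin{mlemma}\leavevmode
\begin{enumerate}[(I)]
\item The class $\epsilon_i$ vanishes over $U_i$.
\item If a line bundle $L$ on $\sM_{i+1}(V)$ has degree $k$ on every fiber of $\pi$, then
\[
 \pi_*(c_1(L)\cap\epsilon_{i+1})=k\,\epsilon_i .
\]
\item There are $m\geq0$ and line bundles $L_i$ on $\sM_i(V)$, for $1\leq i\leq m$, of constant degree $k_i>0$ on the fibers of $\pi$, such that $c_1(L_1)\cdots c_1(L_m)$ annihilates every class on $P_m$ that vanishes over $U_m$.
\end{enumerate}
\end{mlemma}

\begin{thm}[Lee--Qu]\label{t:main}
Let $V$ and $W$ be log smooth and projective, and suppose that $V$ has trivial log structure. Then
\[
 h_*[\sM_{g,n}(V\times W)]^\vir=\Delta^!\big([\sM_{g,n}(V)]^\vir\times[\sM_{g,n}(W)]^\vir\big)
\]
in the Chow group of $\sM_{g,n}(V)\times_{\mbar_{g,n}}\sM_{g,n}(W)$.
\end{thm}

\begin{proof}
By (I) and (III) we have $c_1(L_1)\cdots c_1(L_m)\cap\epsilon_m=0$. Push this forward to $P_0$, one marking at a time. By (II) and the projection formula, the result is $k_1\cdots k_m\,\epsilon_0=0$. Hence $\epsilon_0=0$.
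\end{proof}

\subsection{Proof of the Main Lemma}

\subsubsection*{(I)}
We drop the index $i$ and write $P_U=U\times_S\sM(W)$. Let $(f_V,f_W)\colon C\to V\times W$ be a family of stable log maps, and let $\rho\colon C\to\overline C$ be the stabilization of the marked curve. The family lies in $h^{-1}(P_U)$ exactly when $f_V=\bar f\rho$ for a map $\bar f\colon\overline C\to V$, which is then unique. In that case $f_V$ is constant on every unstable component of $C$, so $f_W$ is itself stable. Conversely, a stable log map $f_W\colon C\to W$ and an ordinary map $\bar f\colon\overline C\to V$ give a stable log map $(\bar f\rho,f_W)$, because $V$ has trivial log structure. Such pairs $(\bar f,f_W)$ are parametrized by $P_U$, with the log structure pulled back from $\sM(W)$. Thus $h$ is an isomorphism over $P_U$.

Let $u\colon U\to S$ be the forgetful map. Since $S$ is open in $\fT$, we have $[U]^\vir=u^![S]$. Consider
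\[
 P_U\xrightarrow{\ u'\ }\sM(W)\xrightarrow{\ w\ }\fT,
\]
where $u'$ is the base change of $u$. By \S\ref{s:obs}, the obstruction theory which $P_U$ inherits from $\sM(V\times W)$ is
\[
 (\phi_{\bar f},\phi_{f_W})\colon E_V\oplus E_W\longrightarrow\bL_{P_U/\fT}.
\]
Its second component is the obstruction theory of $w$ followed by $u'^*\bL_w\to\bL_{P_U/\fT}$. Its first component lifts the obstruction theory $E_V\to\bL_{u'}$ pulled back from $u$. So the split triangle $E_W\to E_V\oplus E_W\to E_V$ maps to the triangle of cotangent complexes. Writing $\beta=[\sM(W)]^\vir=w^![\fT]$, we obtain from \S\ref{s:virtual}
\[
 [\sM(V\times W)]^\vir|_{P_U}=u^!\beta=u^!\big([S]\cdot_S\beta\big)=\big(u^![S]\big)\cdot_S\beta=[U]^\vir\cdot_S\beta .
\]

\subsubsection*{(II)}
We treat the two terms of $\epsilon_{i+1}$ separately. The pullback of $L$ to $\sM_{i+1}(V\times W)$ still has degree $k$ on the fibers of $\pi$. Lemma~\ref{l:forget} and \eqref{e:curve} give
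\[
 \pi_*\big(c_1(L)\cap[\sM_{i+1}(V\times W)]^\vir\big)=k\,[\sM_i(V\times W)]^\vir,
\]
and applying $h_*$ settles the first term.

For the second, put $\xi=c_1(L)\cap[\sM_{i+1}(V)]^\vir$ and $\beta=[\sM_i(W)]^\vir$. Let $p\colon S_{i+1}\to S_i$ be the universal stable curve, and let
\[
 \rho\colon\sM_{i+1}(W)\longrightarrow S_{i+1}\times_{S_i}\sM_i(W)
\]
be the contraction of the universal curve over $\sM_i(W)$ to its stabilization. Then $\pi\colon P_{i+1}\to P_i$ factors as
\[
 P_{i+1}\xrightarrow{\ 1\times\rho\ }\sM_{i+1}(V)\times_{S_i}\sM_i(W)\xrightarrow{\ \pi\times1\ }P_i .
\]
Lemma~\ref{l:forget} and \eqref{e:curve} give $\rho_*[\sM_{i+1}(W)]^\vir=p^*\beta$ and $\pi_*\xi=k[\sM_i(V)]^\vir$. Using \eqref{e:base}, we conclude that
\begin{align*}
 \pi_*\big(\xi\cdot_{S_{i+1}}[\sM_{i+1}(W)]^\vir\big)
 &=(\pi\times1)_*\big(\xi\cdot_{S_{i+1}}p^*\beta\big)\\
 &=(\pi\times1)_*\big(\xi\cdot_{S_i}\beta\big)
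 =k\,[\sM_i(V)]^\vir\cdot_{S_i}\beta .
\end{align*}

\subsubsection*{(III)}
This part concerns only ordinary stable maps to $V$, so we write $\sM_i$ for $\sM_i(V)$. If $d=0$, then $U_0=\sM_0$ and we take $m=0$. Assume $d>0$.

Call $\sigma\in H^0(V,\cO(1))$ \emph{transverse} to a point $[f\colon C\to V]$ of $\sM_0$ if the zero scheme of $f^*\sigma$ consists of $d$ reduced points, all smooth and unmarked. By Bertini's theorem every $f$ has a transverse section. For fixed $\sigma$ the condition is open in $f$. Since $\sM_0$ is quasi-compact, we can choose $\sigma_1,\dots,\sigma_r$ such that at least one of them is transverse to each $f$.

We first mark the zeros of a single section $\sigma$. For $1\leq k\leq d$, regard $\sM_k$ as the universal curve over $\sM_{k-1}$, with universal map $f$ and extra markings $x_1,\dots,x_{k-1}$. The line bundle
\[
 N_k=f^*\cO(1)(-x_1-\dots-x_{k-1})
\]
has degree $d-k+1>0$ on the fibers. We define inductively closed substacks $Z_k(\sigma)\subset\sM_k$ over which $f^*\sigma$ vanishes along all the extra markings. Start with $Z_0(\sigma)=\sM_0$. On the curve $\pi^{-1}Z_{k-1}(\sigma)$, the section $f^*\sigma$ vanishes along the disjoint Cartier divisors $x_1,\dots,x_{k-1}$, and so defines a section of $N_k$. Let $Z_k(\sigma)$ be the zero scheme of this section of $N_k$.

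Suppose that $\sigma$ is transverse to $[f]\in\sM_0$. By induction on $k$, the points of $Z_k(\sigma)$ over $[f]$ are obtained by marking $k$ distinct zeros of $f^*\sigma$, without changing $C$. For $k=d$ all zeros are marked. Every component on which $f$ is nonconstant then has at least three markings, because $\cO(1)$ is a cube, and the other components were stable already. Hence
\begin{equation}\label{e:stable}
 \text{the points of $Z_d(\sigma)$ over $[f]$ lie in $U_d$ if $\sigma$ is transverse to $[f]$.}
\end{equation}

Now take $m=rd$, and divide the extra markings into $r$ consecutive blocks of size $d$. For $i=(j-1)d+k$ with $1\leq k\leq d$, let $L_i$ be the pullback of $N_k$ under the map $\sM_i\to\sM_k$ which forgets the first $j-1$ blocks. It has degree $k_i=d-k+1$ on the fibers of $\pi$. Let $q_j\colon\sM_m\to\sM_d$ forget all blocks except the $j$th, and put
\[
 Z=\bigcap_{j=1}^r q_j^{-1}Z_d(\sigma_j).
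\]
By \eqref{e:stable} and the choice of the $\sigma_j$, each point of $Z$ lies in some $q_j^{-1}(U_d)$. Moreover $q_j^{-1}(U_d)\subset U_m$. Indeed, a stable map is nonconstant on any unstable component of its source, so such a component survives, and stays unstable, when markings are forgotten. Thus $Z\subset U_m$.

A class $\alpha\in A_*(P_m)$ which vanishes over $U_m$ is supported over $\sM_m\setminus U_m$. Cap it with $c_1(L_1),\dots,c_1(L_m)$ in this order, and at step $(j-1)d+k$ apply \S\ref{s:support} to the section defining $Z_k(\sigma_j)$. The result is supported over $Z\setminus U_m=\emptyset$, so it is zero. \qed

\section{Remarks on the general case}

The triviality of the log structure on $V$ enters the proof only in (I). The proofs of (II) and (III) apply to any log smooth projective $V$, once its contact orders are fixed too. For two nontrivial log structures the formula, with the ordinary fiber product and Gysin map, is false in general; see \cite[Section 1.2]{R}. The argument above shows that any such failure can be detected, after adding markings, over the locus where the map to $V$ has a stable source curve.

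Lee and Qu also give a variant for families over a base stack \cite[Section 2.4]{LQ}. It is not treated here.

\section{Application to relative invariants}

We recall how the relative product formula of \cite[Section 4]{LQ} follows. Let $X$ and $Y$ be smooth projective varieties, and let $D\subset Y$ be a smooth divisor. Fix a genus $g$, curve classes $\beta_X$ and $\beta_Y$, a number $n$ of interior markings, and $\ell$ relative markings with prescribed contact orders along $D$. Capping evaluation classes with the virtual class and pushing forward defines maps $R_X$, $R_{Y,D}$ and $R_{X\times Y,X\times D}$ with values in $H^*(\mbar_{g,n+\ell})$. In the last one we sum over the curve classes that project to $(\beta_X,\beta_Y)$. Modulo torsion there is only one such class when $H^1(Y)=0$.

\begin{corollary}
Let $\alpha_1,\dots,\alpha_{n+\ell}\in H^*(X)$, $\gamma_1,\dots,\gamma_n\in H^*(Y)$ and $\gamma_{n+1},\dots,\gamma_{n+\ell}\in H^*(D)$ be homogeneous. Then
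\[
 R_{X\times Y,X\times D}\Big(\bigotimes_i(\alpha_i\otimes\gamma_i)\Big)
 =\pm\,R_X\Big(\bigotimes_i\alpha_i\Big)\cup R_{Y,D}\Big(\bigotimes_i\gamma_i\Big),
\]
where the sign comes from reordering the odd classes.
\end{corollary}

\begin{proof}
For a smooth pair, the relative and log theories define the same maps $R$ \cite[Theorem 1.1 and Section 2.3]{AMW}. Apply Theorem~\ref{t:main} with $V=X$, and with $W$ equal to $Y$ with the divisorial log structure of $D$. The evaluation maps factor through $h$. Cap both sides with the evaluation classes and push forward to $\mbar_{g,n+\ell}$, where $\Delta^!$ of an exterior product is the cup product.
\end{proof}

\end{document}
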